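% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification1200
\NoRunningHeads
\refstyle{A}

\define\1{{\bold 1}}
\define\C{{\Bbb C}}
\define\Z{{\Bbb Z}}
\define\N{{\Bbb N}}
\define\g{{\frak g}}
\define\h{{\frak h}}
\define\e{{\bold e}}
\define\W{{\Cal W}}
\define\Y{{\Cal Y}}
\define\Pol{\operatorname{Pol}}
\define\gr{\operatorname{gr}}
\define\Vir{\operatorname{Vir}}

\topmatter
\title Eight fields of the Ising model and monomial bases of type $E_8$
\endtitle
\keywords Ising model, Virasoro algebra, coset vertex algebras, principal
subspaces, quasi-particle bases, Nahm sums, colored partitions
\endkeywords
\subjclass Primary 17B69; Secondary 17B67, 17B68, 05A19 \endsubjclass
\abstract
The vacuum character of the Ising model is an eightfold sum built from the
inverse Cartan matrix of $E_8$. We realize this sum inside the Ising vertex
operator algebra. We construct eight fields, of conformal weights
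$2,4,6,8,12,14,20,30$, whose modes give a monomial basis with the $E_8$
difference conditions. Assigning Zamolodchikov's masses to these fields
defines a filtration, and we give a quadratic presentation of the associated
graded algebra. The bases are constructed for the diagonal coset of two level
one modules of any simply laced affine Lie algebra. No character identity is
used in the proof.
\endabstract
\toc
\subhead {} \ \ \ \ Introduction \endsubhead
\subhead 1. Vertex operators and the spaces $N(\mu)$ \endsubhead
\subhead 2. Linear equations for symmetric functions \endsubhead
\subhead 3. Leading terms and the construction of the fields \endsubhead
\subhead 4. Monomial bases \endsubhead
\subhead 5. The Ising model \endsubhead
\subhead 6. Combinatorial identities \endsubhead
\subhead {} \ \ \ \ References \endsubhead
\endtoc
\endtopmatter

\document

\head Introduction \endhead

In this paper we construct a basis of the Ising vertex operator algebra which
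accounts, term by term, for the $E_8$ fermionic formula for its character.

To state the result, let $L(\frac12,h)$ be the irreducible Virasoro module of
central charge $\frac12$ and lowest weight $h$. Number the nodes of the Dynkin
diagram of $E_8$ so that the inverse of the Cartan matrix is
$$
(\gamma_{ij})=\pmatrix
2&2&3&3&4&4&5&6\\
2&4&4&5&6&7&8&10\\
3&4&6&6&8&8&10&12\\
3&5&6&8&9&10&12&15\\
4&6&8&9&12&12&15&18\\
4&7&8&10&12&14&16&20\\
5&8&10&12&15&16&20&24\\
6&10&12&15&18&20&24&30
\endpmatrix .
$$
Write $\N=\{0,1,2,\dots\}$ and $(q)_n=(1-q)\cdots(1-q^n)$. R.~Kedem,
T.~Klassen, B.~McCoy and E.~Melzer \cite{KKMM} discovered the formula
$$
\sum_{n\ge0}\dim L(\tfrac12,0)_n\,q^n=
\sum_{\nu\in\N^8}\frac{q^{\sum_{i,j}\gamma_{ij}\nu_i\nu_j}}
{(q)_{\nu_1}\cdots(q)_{\nu_8}} .\tag 1
$$
They read the right side as a count of states with $\nu_i$ quasi-particles of
type $i$. The eight types match the eight particles that A.~Zamolodchikov
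\cite{Z} found in the Ising model in a magnetic field. This raises the problem
of finding, in $L(\frac12,0)$, the operators which create these
quasi-particles and the states which (1) counts.

Our main result is that there are vectors $W^i\in L(\frac12,0)$ of weight
$\gamma_{ii}$, $i=1,\dots,8$, with fields
$W^i(z)=\sum_nW^i(n)z^{-n-\gamma_{ii}}$, such that the vectors
$$
W^8(-n_{8,\nu_8})\cdots W^8(-n_{8,1})\ \cdots\
W^1(-n_{1,\nu_1})\cdots W^1(-n_{1,1})\,\1,\qquad \nu\in\N^8,\tag 2
$$
subject to the conditions
$$
n_{i,a+1}-n_{i,a}\ge2\gamma_{ii},\qquad
n_{i,1}\ge\gamma_{ii}+2\sum_{j<i}\gamma_{ij}\nu_j,\tag 3
$$
form a basis of $L(\frac12,0)$. The vectors with a given $\nu$ are counted by
the corresponding term of (1).

The vector $W^1$ is a multiple of the conformal vector. In weight $8$, for
example, the basis is
$$
W^1(-8)\1,\quad W^2(-8)\1,\quad W^3(-8)\1,\quad W^4(-8)\1,\quad
W^1(-6)W^1(-2)\1 .
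$$

The basis is compatible with the vertex algebra structure. Give $W^i$ the
$i$-th Zamolodchikov mass and filter $L(\frac12,0)$ by total mass. We show
that the associated graded vertex algebra is the commutative differential
algebra on $\xi_1,\dots,\xi_8$ with defining relations
$$
(\partial^a\xi_i)\,\xi_j=0,\qquad 0\le a<2\gamma_{ij}.\tag 4
$$

Let us describe what was known. The $q$-series identity (1) was established by
S.~O.~Warnaar and P.~Pearce \cite{WP} by means of polynomial identities.
I.~Cherednik and B.~Feigin \cite{CF} proved identities of this type for all
root systems by means of $q$-Hermite polynomials, and related them to cosets.
The Ising model also has several known bases: the free fermion basis, the
basis in modes of intertwining operators of \cite{FJMMT}, and the basis in
Virasoro modes of G.~Andrews, J.~van Ekeren and R.~Heluani \cite{AEH}. None of
these is related to $E_8$.

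On the other hand, the theory of principal subspaces (\cite{FS}, \cite{G},
\cite{R}, \cite{MPe}) shows that the right side of (1) is the character of the
algebra (4). That algebra has no Virasoro element. As far as we know, its only
known link with the Ising model was the equality of characters.

Our construction uses the coset realization of \cite{GKO}. Let $\g$ be simply
laced with root lattice $Q$, and let $\W$ be the space of vectors in
$V_Q\otimes V_Q$ annihilated by the diagonal $\g[t]$. For $E_8$ this is
$L(\frac12,0)$. A vector of $\W$ is a sum of components of weights
$(\nu,-\nu)$, and we regard a component with maximal $\nu$ as a leading term.

Invariance under the simple root currents is a triangular system of linear
equations for these components. Its homogeneous part forces $\nu$ to be
dominant, and confines the leading term to a space with Hilbert series
$1/\prod_i(q)_{\nu_i}$. This bounds the character of $\W$ from above by the
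fermionic sum.

The main point is the converse: every such leading term can be completed to an
invariant vector. We solve for the lower components one at a time. At each
step the equations have to satisfy certain relations among themselves, and
these are verified in Lemma 3.2. The vectors $W^i$ are completions of
$e^{\omega_i}\otimes e^{-\omega_i}$, where the $\omega_i$ are the fundamental
weights.

Sections 1 and 2 set up the equations and solve their homogeneous part.
Section 3 constructs the fields. Section 4 proves the basis theorem for all
simply laced $\g$ and for a family of $\W$-modules. Section 5 specializes to
the Ising model, and Section 6 records the resulting identities.

Two limitations should be stated. The $W^i$ are produced by a finite
recursion, and we have no closed formula for them in Virasoro modes. For
$h=\frac1{16}$ and $h=\frac12$ we obtain bases of direct sums containing
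$L(\frac12,h)$, and not of these modules separately.

\head 1. Vertex operators and the spaces $N(\mu)$ \endhead

\subhead 1.1. Lattice vertex operators \endsubhead

Let $\g$ be a simply laced simple complex Lie algebra with simple roots
$\alpha_1,\dots,\alpha_\ell$, normalized by $(\alpha_i,\alpha_i)=2$. We
identify the Cartan subalgebra $\h$ with its dual. Let $Q\subset P$ be the
root and weight lattices, $\omega_i$ the fundamental weights, and $P_+$ the
set of dominant weights. Set
$$
c_{ij}=(\alpha_i,\alpha_j),\qquad \gamma_{ij}=(\omega_i,\omega_j),\qquad
\nu_i=(\nu,\alpha_i)\quad\text{for }\nu\in P.
$$
We write $\nu\le\lambda$ if $\lambda-\nu\in\sum_i\N\alpha_i$.

For $\beta\in P$ let $M(\beta)$ be the Fock space generated from a vector
$e^\beta$ by the operators $h(-n)$, $h\in\h$, $n>0$. Set
$V_P=\bigoplus_{\beta\in P}M(\beta)$, and define $V_Q$ in the same way. Fix a
bimultiplicative map $\varepsilon\:Q\times P\to\C^\times$ such that, for
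$\alpha,\beta\in Q$,
$$
\varepsilon(\alpha,\beta)=\pm1,\qquad
\varepsilon(\alpha,\beta)\varepsilon(\beta,\alpha)=(-1)^{(\alpha,\beta)}.
$$

We use the following standard facts (\cite{FLM}, \cite{DL\rm, Chapter 12}).
The space $V_Q$ is a vertex operator algebra with weight one subspace $\g$,
and $V_P$ is a $V_Q$-module. In particular $V_P$ is an integrable level one
module for the affine algebra $\hat\g$. The module map extends to an
intertwining operator $\Y(\cdot,z)$ of $V_Q$-modules, defined on
$V_P\otimes V_P$. For $v\in M(\beta)$ the coefficients of $\Y(v,z)$ map
$M(\delta)$ to $M(\beta+\delta)$. On $M(\delta)$ we have
$$
\Y(e^\beta,z)=\kappa\,z^{(\beta,\delta)}
\exp\Big(\sum_{n>0}\frac{\beta(-n)}nz^n\Big)
\exp\Big(-\sum_{n>0}\frac{\beta(n)}nz^{-n}\Big)e^\beta .\tag 1.1
$$
Here the last factor replaces $e^\delta$ by $e^{\beta+\delta}$. The constant
$\kappa$ is nonzero, and it equals $\varepsilon(\beta,\delta)$ if
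$\beta\in Q$.

Let $\hat\g$ act diagonally, at level two, on $T=V_P\otimes V_P$. The tensor
square of $\Y$ will also be denoted by $\Y$. For $x\in\g$ and $v\in T$ we have
$$
[x(n),\Y(v,z)]=\sum_{j\ge0}\binom nj z^{n-j}\,\Y(x(j)v,z).\tag 1.2
$$
The {\it degree} of a vector in $T$ means its conformal weight in the tensor
product. We write $x_i$ for the root vector $e^{\alpha_i}$, and
$\e^{\beta,\delta}$ for $e^\beta\otimes e^\delta$.

\subhead 1.2. The spaces $N(\mu)$ \endsubhead

For $\mu\in P_+$ let $N(\mu)$ be the space of all $u\in T$ such that
$$
h(n)u=\delta_{n,0}(h,\mu)u,\qquad x_i(n)u=0
\qquad(h\in\h,\ 1\le i\le\ell,\ n\ge0).\tag 1.3
$$
This space is graded by degree.

\proclaim{Lemma 1.1} $N(0)$ is the space of vectors annihilated by $\g[t]$. If
$v\in N(0)$, then the coefficients of $\Y(v,z)$ commute with $\hat\g$ and
preserve every $N(\mu)$.
\endproclaim
\demo{Proof} A vector of $N(0)$ is a highest weight vector of weight $0$ in an
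integrable $\g$-module, so $\g$ annihilates it. The algebra $\g[t]$ is
generated by $\g$ and $t\h[t]$, which proves the first statement. The second
follows from (1.2).\qed\enddemo

Thus $\W=N(0)\cap(V_Q\otimes V_Q)$ is the coset vertex operator algebra of the
diagonal $\hat\g$, and each $N(\mu)$ is a $\W$-module.

Set
$$
p_{i,n}=\omega_i(-n)\otimes1-1\otimes\omega_i(-n),\qquad
S=\C[\,p_{i,n}\mid 1\le i\le\ell,\ n\ge1\,],
$$
with $\deg p_{i,n}=n$. The oscillator algebra of $T$ is the tensor product of
$S$ and the diagonal oscillator algebra. Hence the solutions of the first
equation in (1.3) are the finite sums
$$
u=\sum_{\nu\in P}u_\nu\,\e^{\nu,\mu-\nu},\qquad u_\nu\in S.\tag 1.4
$$
The {\it support} of $u$ is the set of $\nu$ with $u_\nu\ne0$. The degree of
$\e^{\nu,\mu-\nu}$ is
$$
\Delta(\nu)=\tfrac12(\mu,\mu)+(\nu,\nu)-(\nu,\mu).
$$
Only finitely many $\nu$ have $\Delta(\nu)$ below a given bound.

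\subhead 1.3. The equations \endsubhead

Define
$$
\gathered
H_i(z)=\exp\Big(\sum_{n>0}\frac{p_{i,n}}nz^n\Big)=\sum_{m\ge0}h_{i,m}z^m,
\qquad A_i(z)=\prod_jH_j(z)^{-c_{ij}},\\
E_i(z)=\exp\Big(-\sum_{n>0}z^{-n}\frac{\partial}{\partial p_{i,n}}\Big)
=\sum_{n\ge0}D_{i,n}z^{-n}.
\endgathered
$$
We have $h_{i,0}=1$ and $D_{i,0}=1$, and we set $h_{i,n}=0$ and $D_{i,n}=0$
for $n<0$. The operators $E_i(z)$ commute with each other and map $S$ to
$S[z^{-1}]$. Since $E_j(w)$ substitutes $p_{j,n}-w^{-n}$ for $p_{j,n}$,
$$
\aligned
E_j(w)H_i(z)&=(1-z/w)^{\delta_{ij}}H_i(z)E_j(w),\\
E_j(w)^{\pm1}A_i(z)&=(1-z/w)^{\mp c_{ij}}A_i(z)E_j(w)^{\pm1}.
\endaligned\tag 1.5
$$
Here and below a binomial is expanded in nonnegative powers of its second
summand.

For a Laurent series in $z$, let $\Pol$ denote the sum of its terms with
negative exponent. For a series in $z$ and $w$, let $\Pol_{z,w}$ denote the
sum of its terms in which both exponents are negative.

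For $u$ as in (1.4) set
$$
\Phi_{i,\nu}(z)=s_i\,z^{\mu_i-\nu_i-2}A_i(z)E_i(z)^{-1}u_{\nu+\alpha_i}
\in S((z)),\qquad s_i=\varepsilon(\alpha_i,\mu-2\nu-\alpha_i).
$$
The constant $s_i$ depends on $\nu$ only modulo $Q$, because $\varepsilon$
takes the values $\pm1$ on $Q\times Q$.

\proclaim{Proposition 1.2} The vector {\rm(1.4)} lies in $N(\mu)$ if and only
if, for all $i$ and $\nu$,
$$
\Pol\big(z^{\nu_i}E_i(z)u_\nu+\Phi_{i,\nu}(z)\big)=0.\tag"$(R_{i,\nu})$"
$$
\endproclaim
\demo{Proof} The remaining condition in (1.3) says that $\Pol x_i(z)u=0$,
where
$$
x_i(z)=\sum_nx_i(n)z^{-n-1}
=\Y(e^{\alpha_i},z)\otimes1+1\otimes\Y(e^{\alpha_i},z).
$$
For $n>0$ the operators $\alpha_i(n)\otimes1$ and $1\otimes\alpha_i(n)$ act on
$S$ as $n\,\partial/\partial p_{i,n}$ and $-n\,\partial/\partial p_{i,n}$.
Let $X'(z)$ and $X''(z)$ be the series $\exp(\sum_{n>0}\alpha_i(-n)z^n/n)$
taken in the first and in the second tensor factor. By (1.1), the component of
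$x_i(z)u$ along $\e^{\nu+\alpha_i,\mu-\nu}$ is
$$
\varepsilon(\alpha_i,\nu)z^{\nu_i}X'(z)E_i(z)u_\nu
+\varepsilon(\alpha_i,\mu-\nu-\alpha_i)z^{\mu_i-\nu_i-2}
X''(z)E_i(z)^{-1}u_{\nu+\alpha_i}.
$$
Since $\alpha_i=\sum_jc_{ij}\omega_j$, we have $X''(z)=X'(z)A_i(z)$. Now
divide by the invertible power series $\varepsilon(\alpha_i,\nu)X'(z)$. This
does not affect the vanishing of the polar part.\qed\enddemo

In particular the vector $v_\mu=\e^{0,\mu}$ lies in $N(\mu)$. Indeed, the only
nonzero $\Phi$ is $\Phi_{i,-\alpha_i}(z)=s_iz^{\mu_i}A_i(z)$, which has no
pole.

\head 2. Linear equations for symmetric functions \endhead

For $\nu\in P$ set
$$
\Lambda_\nu=\{f\in S\mid D_{i,n}f=0\text{ for all $i$ and all }n>\nu_i\}.
$$
This is the space of solutions of $\Pol z^{\nu_i}E_i(z)f=0$, $1\le i\le\ell$.

We view $S$ as a tensor product of $\ell$ rings of symmetric functions, with
the Hall bilinear form \cite{M\rm, Chapter I}. For this form,
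$n\,\partial/\partial p_{i,n}$ is adjoint to multiplication by $p_{i,n}$.
Hence $D_{i,n}$ is adjoint to multiplication by $b_{i,n}$, where
$H_i(z)^{-1}=\sum_nb_{i,n}z^n$. Each of the families $(h_{i,n})_{n\ge1}$ and
$(b_{i,n})_{n\ge1}$ freely generates the algebra $S$.

For $\nu\in P_+$ let $\Pi(\nu)$ be the set of arrays of integers
$m=(m_{i,a})$ such that
$$
0\le m_{i,1}\le\dots\le m_{i,\nu_i}\qquad(1\le i\le\ell).
$$
Set $h_m=\prod_{i,a}h_{i,m_{i,a}}$ and $(q)_\nu=\prod_i(q)_{\nu_i}$.

\proclaim{Lemma 2.1} If $\nu\notin P_+$, then $\Lambda_\nu=0$. If
$\nu\in P_+$, then $\{h_m\mid m\in\Pi(\nu)\}$ is a basis of $\Lambda_\nu$, and
the Hilbert series of $\Lambda_\nu$ is $1/(q)_\nu$.
\endproclaim
\demo{Proof} If some $\nu_i$ is negative, one of the equations is
$D_{i,0}f=f=0$.

Let $\nu\in P_+$. Then $\Lambda_\nu$ is the orthogonal complement of the ideal
generated by the $b_{i,n}$ with $n>\nu_i$. So its Hilbert series is
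$1/(q)_\nu$. By (1.5), $E_i(z)$ is the algebra homomorphism which sends
$h_{i,n}$ to $h_{i,n}-z^{-1}h_{i,n-1}$ and fixes $h_{j,n}$ for $j\ne i$. Hence
$E_i(z)h_m$ has degree at most $\nu_i$ in $z^{-1}$, that is,
$h_m\in\Lambda_\nu$. The $h_m$ are linearly independent, and their generating
function by degree is also $1/(q)_\nu$.\qed\enddemo

\proclaim{Lemma 2.2} Let $\nu\in P$ and $d\in\Z$. For all $i$ and all
$n>\nu_i$ let $f_{i,n}\in S$ be homogeneous of degree $d-n$, and assume that
$$
D_{j,m}f_{i,n}=D_{i,n}f_{j,m}\qquad(n>\nu_i,\ m>\nu_j).\tag 2.1
$$
Then there is $f\in S$, homogeneous of degree $d$, such that
$D_{i,n}f=f_{i,n}$ for all $i$ and all $n>\nu_i$.
\endproclaim
\noindent (A homogeneous element of negative degree is zero.)
\demo{Proof} If $\nu_j<0$ for some $j$, take $f=f_{j,0}$ and use (2.1) with
$m=0$.

Let $\nu\in P_+$. We define $f$ by its scalar products with the monomials $B$
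of degree $d$ in the generators $b_{i,n}$. If $B$ is divisible by some
$b_{i,n}$ with $n>\nu_i$, set
$$
\langle f,B\rangle=\langle f_{i,n},B/b_{i,n}\rangle .
$$
Otherwise set $\langle f,B\rangle=0$. If $B$ is divisible by two different
such generators $b_{i,n}$ and $b_{j,m}$, then the two definitions give the
scalar products of the two sides of (2.1) with $B/(b_{i,n}b_{j,m})$. So $f$ is
well defined, and $D_{i,n}f=f_{i,n}$ by adjointness.\qed\enddemo

\remark{Remark} Lemma 2.1 is a form of K.~Kawasetsu's duality between the
principal subspaces of a lattice and of its dual \cite{K\rm, Theorem 7.2}.
Lemma 2.2 is the exactness in degree one of a dual Koszul complex.
\endremark

\head 3. Leading terms and the construction of the fields \endhead

\proclaim{Theorem 3.1} Let $\mu\in P_+$.
\roster
\item"(i)" Let $u\in N(\mu)$, and let $\lambda$ be maximal in the support of
$u$. Then $\lambda\in P_+$ and $u_\lambda\in\Lambda_\lambda$.
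\item"(ii)" Let $\lambda\in P_+$, and let $f\in\Lambda_\lambda$ be
homogeneous. Then there is a homogeneous $u\in N(\mu)$ such that
$u_\lambda=f$, and $u_\nu=0$ unless $\nu\le\lambda$.
\endroster
\endproclaim

Part (i) is immediate. We have $\Phi_{i,\lambda}=0$ for all $i$, so the
equations $(R_{i,\lambda})$ say that $u_\lambda\in\Lambda_\lambda$, and Lemma
2.1 applies. For part (ii) we need the following relations among the equations
$(R_{i,\nu})$.

\proclaim{Lemma 3.2} Fix $\mu\in P_+$ and $\nu\in P$. Suppose that elements
$u_{\nu+\alpha_i}$ and $u_{\nu+\alpha_i+\alpha_j}$ of $S$ are given, and that
$(R_{j,\nu+\alpha_i})$ holds for all $i,j$. Set
$$
\Psi_{ij}(z,w)=w^{\nu_j}E_j(w)\Phi_{i,\nu}(z).
$$
Then $\Pol_{z,w}\Psi_{ij}(z,w)=\Pol_{z,w}\Psi_{ji}(w,z)$ for all $i,j$.
\endproclaim
\demo{Proof} Write $c=c_{ij}$ and $\Cal R=S[[z,w]][z^{-1},w^{-1}]$. By (1.5),
$$
\Psi_{ij}(z,w)=s_i\,(w-z)^{-c}\,U(z,w),\tag 3.1
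$$
where
$$
U(z,w)=z^{\mu_i-\nu_i-2}A_i(z)E_i(z)^{-1}\,
w^{\nu_j+c}E_j(w)u_{\nu+\alpha_i}\in\Cal R.
$$
Since $(\nu+\alpha_i)_j=\nu_j+c$, the equation $(R_{j,\nu+\alpha_i})$ says
that
$$
w^{\nu_j+c}E_j(w)u_{\nu+\alpha_i}\equiv
-s_j\,w^{\mu_j-\nu_j-c-2}A_j(w)E_j(w)^{-1}u_{\nu+\alpha_i+\alpha_j}
\pmod{S[[w]]}.
$$
Apply $z^{\mu_i-\nu_i-2}A_i(z)E_i(z)^{-1}$ to each coefficient of $w$, and use
(1.5) to move $E_i(z)^{-1}$ past $A_j(w)$. In $S((z))((w))$ we get
$$
U(z,w)=-s_j\,(z-w)^c\,G_{ij}(z,w)+K(z,w),\tag 3.2
$$
where $K$ contains no negative powers of $w$, and
$$
G_{ij}(z,w)=z^{\mu_i-\nu_i-c-2}w^{\mu_j-\nu_j-c-2}A_i(z)A_j(w)
E_i(z)^{-1}E_j(w)^{-1}u_{\nu+\alpha_i+\alpha_j}.
$$
Note that $G_{ij}\in\Cal R$ and $G_{ij}(z,w)=G_{ji}(w,z)$.

Case 1. Let $i\ne j$. Then $c\le0$, so $(w-z)^{-c}$ is a polynomial, and
$(w-z)^{-c}K$ contains no negative powers of $w$. By (3.1) and (3.2),
$$
\Pol_{z,w}\Psi_{ij}(z,w)=-(-1)^cs_is_j\Pol_{z,w}G_{ij}(z,w).
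$$
The right side is unchanged when $(i,z)$ and $(j,w)$ are interchanged.

Case 2. Let $i=j$. Then $c=2$, so (3.2) shows that $K\in\Cal R$. Hence
$K\in S[[z,w]][z^{-1}]$. We may therefore multiply (3.2) by $s_i(w-z)^{-2}$ in
$S((w))((z))$, and we obtain
$$
\Psi_{ii}(z,w)=-s_i^2\,G_{ii}(z,w)+s_i\,(w-z)^{-2}K(z,w).
$$
The first term is symmetric in $z$ and $w$. For the second, write
$$
K(z,w)=K(z,z)+(w-z)k(z)+(w-z)^2K_2(z,w),
$$
with $k(z)=\sum_nk_nz^n\in S((z))$ and $K_2\in S[[z,w]][z^{-1}]$. Setting
$w=z$ in (3.2) gives
$$
K(z,z)=U(z,z)=z^{\mu_i}A_i(z)u_{\nu+\alpha_i}.
$$
This lies in $S[[z]]$, because $\mu_i\ge0$. So $(w-z)^{-2}K(z,z)$ contains no
negative powers of $z$. Also, $K_2$ contains no negative powers of $w$. What
remains is
$$
\Pol_{z,w}\big((w-z)^{-2}K(z,w)\big)
=\Pol_{z,w}\big((w-z)^{-1}k(z)\big)
=\sum_{a,b\ge1}k_{1-a-b}\,z^{-a}w^{-b},
$$
which is symmetric in $z$ and $w$.\qed\enddemo

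\demo{Proof of Theorem 3.1(ii)} Set $\Delta=\deg f+\Delta(\lambda)$. Put
$u_\lambda=f$, and put $u_\nu=0$ unless $\nu\le\lambda$. Then $(R_{i,\nu})$
holds for $\nu=\lambda$, because $f\in\Lambda_\lambda$. It holds trivially
when $\nu\not\le\lambda$, because then also $\nu+\alpha_i\not\le\lambda$.

For $\nu<\lambda$ we construct $u_\nu$, homogeneous of degree
$d=\Delta-\Delta(\nu)$ and satisfying all $(R_{i,\nu})$, by induction on the
height of $\lambda-\nu$. The elements $u_{\nu+\alpha_i}$ and
$u_{\nu+\alpha_i+\alpha_j}$ are already defined, and they satisfy the
hypothesis of Lemma 3.2. Write
$$
-\Pol\Phi_{i,\nu}(z)=\sum_{n>\nu_i}f_{i,n}z^{\nu_i-n}.
$$
The element $u_{\nu+\alpha_i}$ has degree $d-(2\nu_i+2-\mu_i)$, so $f_{i,n}$
has degree $d-n$. The equations $(R_{i,\nu})$ read $D_{i,n}u_\nu=f_{i,n}$ for
$n>\nu_i$. Moreover
$$
\Pol_{z,w}\Psi_{ij}(z,w)=-\sum_{n>\nu_i,\ m>\nu_j}
D_{j,m}f_{i,n}\,z^{\nu_i-n}w^{\nu_j-m}.
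$$
Thus Lemma 3.2 is exactly the condition (2.1), and Lemma 2.2 provides $u_\nu$.

Finally, $u_\nu=0$ whenever $\Delta(\nu)>\Delta$. So only finitely many
$u_\nu$ are nonzero, and $u\in N(\mu)$ by Proposition 1.2.\qed\enddemo

Taking $\mu=0$, $\lambda=\omega_i$ and $f=1$ we obtain:

\proclaim{Corollary 3.3} For $i=1,\dots,\ell$ there is a vector $W^i\in N(0)$
of degree $\gamma_{ii}$ of the form
$$
W^i=\e^{\omega_i,-\omega_i}+\sum_{\nu<\omega_i}W^i_\nu\,\e^{\nu,-\nu},
\qquad W^i_\nu\in S.
$$
\endproclaim

We fix such vectors. Everything below holds for any choice.

\remark{Example} Let $\g=\frak{sl}(2,\C)$, $\mu=0$, $\lambda=\alpha_1$ and
$f=1$. The recursion gives
$$
u=\e^{\alpha_1,-\alpha_1}-s_1\,p_{1,1}^2\,\e^{0,0}+\e^{-\alpha_1,\alpha_1}.
$$
This is a multiple of the coset conformal vector, in the form in which it
appears in \cite{DLMN}.
\endremark

\remark{Remarks} Arguments by leading terms and relations among relations were
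developed for standard modules in \cite{MP}. Our ordering by dominant weights
is related to the dual Demazure filtration of a level one module. That
filtration was proposed in \cite{CF} as an explanation of the character
identities, and it was studied by S.~Kato and S.~Loktev \cite{KL}. We do not
use those results.
\endremark

\head 4. Monomial bases \endhead

Write
$$
W^i(z)=\Y(W^i,z)=\sum_nW^i(n)z^{-n-\gamma_{ii}}.
$$
The index $n$ is rational in general, and it is an integer if $P=Q$. By Lemma
1.1 the operator $W^i(-n)$ preserves $N(\mu)$. It raises the degree by $n$.

For $\mu,\nu\in P_+$ and $m\in\Pi(\nu)$ set
$$
n_{i,a}=(2a-1)\gamma_{ii}+2\sum_{j<i}\gamma_{ij}\nu_j-(\omega_i,\mu)+m_{i,a},
\tag 4.1
$$
and define
$$
w(\nu,m)=W^\ell(-n_{\ell,\nu_\ell})\cdots W^\ell(-n_{\ell,1})\ \cdots\
W^1(-n_{1,\nu_1})\cdots W^1(-n_{1,1})\,v_\mu .
$$
This is a vector in $N(\mu)$ of degree $\Delta(\nu)+\sum_{i,a}m_{i,a}$.

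\proclaim{Lemma 4.1} Every weight in the support of $w(\nu,m)$ is $\le\nu$.
For fixed $\nu$, the components $w(\nu,m)_\nu$, $m\in\Pi(\nu)$, form a basis
of $\Lambda_\nu$.
\endproclaim
\demo{Proof} The weights in the first tensor factor add under $\Y$. This gives
the first statement. It also shows that, in computing the component at $\nu$,
we may replace each $W^i$ by $\e^{\omega_i,-\omega_i}$.

Let $i_1\ge\dots\ge i_s$ be the colors of the factors of $w(\nu,m)$, read from
left to right. Let $m_1,\dots,m_s$ be the entries of $m$ in the same order.
They decrease weakly within each color. By (1.1), the component at $\nu$ of
$W^{i_1}(z_1)\cdots W^{i_s}(z_s)v_\mu$ is a nonzero constant times
$$
\prod_{a<b}(z_a-z_b)^{2\gamma_{i_ai_b}}\
\prod_az_a^{-(\omega_{i_a},\mu)}H_{i_a}(z_a).
$$
Comparing exponents with (4.1), we see that $w(\nu,m)_\nu$ is the same
constant times the coefficient of $\prod_az_a^{m_a}$ in
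$$
\prod_{a<b}(1-z_b/z_a)^{2\gamma_{i_ai_b}}\ \prod_aH_{i_a}(z_a).
$$
This coefficient is $h_m$ plus a linear combination of products
$\prod_ah_{i_a,m'_a}$. Here $m'$ is obtained from $m$ by moving units to
positions further left, at least once. Thus $m'\ne m$, the two sequences have
the same sum, and each partial sum of $m'$ is at least the corresponding
partial sum of $m$.

Order the elements of $\Pi(\nu)$ with a given sum as follows. First compare
their sums over the colors $\ell,\ell-1,\dots,1$ lexicographically. If these
agree, compare the sequences $(m_1,\dots,m_s)$ lexicographically. Suppose that
$m'$ has no negative entry, and sort it decreasingly within each color to get
$m''\in\Pi(\nu)$. Sorting preserves the color sums and does not decrease any
partial sum. Hence $m''$ is strictly larger than $m$.

So in each degree the elements $w(\nu,m)_\nu$ are obtained from the $h_m$ by
an invertible triangular matrix. Now apply Lemma 2.1.\qed\enddemo

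Call a linear map $\tau\:P\to\Bbb R$ a {\it mass function} if
$\tau(\alpha_i)>0$ for all $i$. For such a map set
$$
F_MN(\mu)=\{u\in N(\mu)\mid u_\nu=0\text{ whenever }\tau(\nu)>M\}.
$$

\proclaim{Theorem 4.2} For every $\mu\in P_+$ the vectors
$$
w(\nu,m),\qquad\nu\in P_+,\quad m\in\Pi(\nu),
$$
form a basis of $N(\mu)$. For any mass function $\tau$, those with
$\tau(\nu)\le M$ form a basis of $F_MN(\mu)$. Those with $\nu\in Q$ and
$\mu=0$ form a basis of $\W$.
\endproclaim
\demo{Proof} Consider a nontrivial linear combination of the $w(\nu,m)$. Among
the $\nu$ which occur in it, choose $\lambda$ with $\tau(\lambda)$ largest. By
Lemma 4.1 the component of the combination at $\lambda$ is nonzero. So the
vectors are linearly independent.

Let $u\in F_MN(\mu)$ be nonzero and homogeneous, and let $M'\le M$ be the
largest value of $\tau$ on its support. Each $\lambda$ in the support with
$\tau(\lambda)=M'$ is maximal. By Theorem 3.1(i) it is dominant, and
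$u_\lambda\in\Lambda_\lambda$. By Lemma 4.1 we can cancel all these components
by subtracting a combination of vectors $w(\lambda,m)$ of the same degree as
$u$. On the support of the difference we have $\tau<M'$. Only finitely many
weights can occur in a given degree, so this process ends with $0$. Hence the
stated vectors span $F_MN(\mu)$, and the union of these spaces is $N(\mu)$.

The last statement holds because the support of $w(\nu,m)$ lies in $\nu+Q$.
\qed\enddemo

\remark{Remarks} The shape of the conditions (4.1) is that of the
quasi-particle bases of principal subspaces in \cite{G} and \cite{MPe}, and
Lemma 4.1 is the basis theorem for such a subspace. What is new in Theorem 4.2
is that the monomials act in the coset.

By \cite{ACL}, $\W$ is a simple principal $W$-algebra of $\g$. Its central
charge is $2\ell/(h^\vee+2)$, where $h^\vee$ is the dual Coxeter number. For
$E_7$ and $E_6$ the values are $\frac7{10}$ and $\frac67$, and Theorem 4.2
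gives bases for the tricritical Ising and tricritical Potts models. When
$\omega_i\notin Q$, the field $W^i(z)$ is an intertwining operator of
$\W$-modules.
\endremark

\head 5. The Ising model \endhead

{\it From now on $\g$ is of type $E_8$, numbered as in the Introduction.} Thus
$P=Q$, $\W=N(0)$, and $\omega_1$ is the highest root.

\subhead 5.1. The vacuum module \endsubhead

We recall the coset construction \cite{GKO}. Subtracting the Sugawara operators
of the diagonal $\hat\g$ from the Virasoro operators of $T$ gives operators
$L_n$ which commute with $\hat\g$. They define a unitary representation of the
Virasoro algebra with central charge
$$
16-\frac{2\cdot248}{2+30}=\frac12 .
$$
By the classification of unitary representations \cite{FQS}, $T$ is a direct
sum of modules $L(\frac12,h)$ with $h\in\{0,\frac1{16},\frac12\}$.

On $\W$ the operator $L_0$ is the degree, which is an integer. The degree zero
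subspace is $\C\1$. Hence $\W=L(\frac12,0)$, and Theorem 4.2 with $\mu=0$
becomes:

\proclaim{Theorem 5.1} The vectors {\rm(2)} subject to the conditions
{\rm(3)} form a basis of $L(\frac12,0)$.
\endproclaim

\subhead 5.2. The mass filtration \endsubhead

Let $\tau$ be a mass function. All $\gamma_{ij}$ are positive, so
$\tau(\omega_i)>0$ for all $i$. By Theorem 4.2, $F_M\W$ is spanned by the
basis vectors (2) of total mass $\sum_i\nu_i\tau(\omega_i)\le M$.

Zamolodchikov's masses are an example. They are the entries $M_1,\dots,M_8$ of
the Perron--Frobenius eigenvector of the Dynkin diagram. If
$\tau(\omega_i)=M_i$, then
$$
\tau(\alpha_i)=\big(2-2\cos\tfrac\pi{30}\big)M_i>0 .
$$

Let $\Cal A$ be the commutative differential algebra with generators
$\xi_1,\dots,\xi_8$ and defining relations (4). We grade it by
$\deg\partial^a\xi_i=\gamma_{ii}+a$.

\proclaim{Theorem 5.2} For every mass function, the spaces $F_M\W$ form a
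filtration of the vertex algebra $\W=L(\frac12,0)$. The associated graded
vertex algebra $\gr\W$ is commutative, and $\xi_i\mapsto W^i$ defines an
isomorphism $\Cal A\cong\gr\W$.
\endproclaim
\demo{Proof} Supports add under all products $u_{(n)}v$. Hence
$(F_M\W)_{(n)}(F_{M'}\W)\subset F_{M+M'}\W$. Send $u\in F_M\W$ to the sum of
its components with $\tau(\nu)=M$. This defines an injective homomorphism of
vertex algebras $\gr\W\to T$, under which the class of $W^i$ goes to
$\e^{\omega_i,-\omega_i}$. By Theorem 4.2 these classes generate $\gr\W$.

By (1.1) the series
$\Y(\e^{\omega_i,-\omega_i},z)\,\e^{\omega_j,-\omega_j}$ is divisible by
$z^{2\gamma_{ij}}$. Therefore the generators commute and satisfy (4). We get a
surjection $\Cal A\to\gr\W$, and it remains to bound the size of $\Cal A$. We
do so by the functional method of \cite{FS}.

Let $\Cal A_\nu$ be the part of $\Cal A$ of order $\nu_i$ in $\xi_i$ and its
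derivatives, and set $\xi_i(z)=\sum_a\partial^a\xi_i\,z^a/a!$. Choose colors
$i_1,\dots,i_s$ among which $i$ occurs $\nu_i$ times. A homogeneous linear
functional $\varphi$ on $\Cal A_\nu$ is determined by the polynomial
$$
\varphi\big(\xi_{i_1}(z_1)\cdots\xi_{i_s}(z_s)\big).
$$
This polynomial is symmetric in the variables of each color. By (4) it is
divisible by $\prod_{a<b}(z_a-z_b)^{2\gamma_{i_ai_b}}$. The exponents are
even, so the quotient has the same symmetry. Since
$$
\sum_a\gamma_{i_ai_a}+\sum_{a<b}2\gamma_{i_ai_b}=(\nu,\nu),
$$
the Hilbert series of $\Cal A_\nu$ is coefficientwise at most
$q^{(\nu,\nu)}/(q)_\nu$. By Theorem 4.2 the sum of these series is the Hilbert
series of $\gr\W$. So the surjection is an isomorphism.\qed\enddemo

In particular, for $0\le a<2\gamma_{ij}$ the normally ordered product of
$\partial^aW^i$ and $W^j$ is a combination of basis vectors of total mass
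strictly less than $M_i+M_j$. For instance $W^1(-2)^2\1$ is a combination of
$W^1(-4)\1$ and $W^2$, in agreement with $M_2=2M_1\cos\frac\pi5<2M_1$.

\subhead 5.3. The other modules \endsubhead

\proclaim{Theorem 5.3} As Virasoro modules,
$$
\align
N(\omega_1)&\cong L(\tfrac12,0)\oplus L(\tfrac12,\tfrac1{16}),\\
N(\omega_2)&\cong L(\tfrac12,0)\oplus L(\tfrac12,\tfrac1{16})\oplus
L(\tfrac12,\tfrac12).
\endalign
$$
In each case the lowest weight vectors of the summands have the same degree as
$v_\mu$. Hence the vectors $w(\nu,m)$ with $\mu=\omega_1$ and $\mu=\omega_2$
form bases of these direct sums.
\endproclaim
\demo{Proof} Let $\mu=\omega_1$ or $\omega_2$. The $W^i$ lie in
$L(\frac12,0)$, so their modes preserve every Virasoro submodule of $T$. By
Theorem 4.2, $N(\mu)=U(\Vir)v_\mu$.

We claim that $(\nu,\nu)\ge(\nu,\mu)$ for all $\nu\in P_+$. If
$(\nu,\nu)\ge(\mu,\mu)$, this is the Cauchy--Schwarz inequality, with equality
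only for $\nu=\mu$. The remaining cases are $\nu=0$, and $\nu=\omega_1$ when
$\mu=\omega_2$. In both of them equality holds.

Hence $v_\mu$ has the lowest degree in $N(\mu)$. By Theorem 4.2 the subspace
$N_0$ of that degree has dimension $2$ for $\mu=\omega_1$ and dimension $3$
for $\mu=\omega_2$. It is annihilated by the $L_n$ with $n>0$, so
$N_0=\C[L_0]v_\mu$. Thus $L_0$ has $\dim N_0$ distinct eigenvalues on $N_0$,
all in $\{0,\frac1{16},\frac12\}$. By unitarity, $N(\mu)$ is the direct sum of
the corresponding irreducible modules. This settles the case $\mu=\omega_2$.

For $\mu=\omega_1$ the space $N_0$ is spanned by the vectors
$\e^{\omega_1,0}\pm\e^{0,\omega_1}$. The sum belongs to the diagonal affine
vertex subalgebra, so $L_0$ annihilates it. The difference is a highest weight
vector for $\hat\g$ with adjoint top. Its Sugawara weight is
$60/64=15/16$ and its degree is $1$. So $L_0$ acts on it by $\frac1{16}$.
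\qed\enddemo

\head 6. Combinatorial identities \endhead

Let $\chi_h(q)$ be the character of $L(\frac12,h)$, normalized to have
constant term $1$. Counting the basis vectors in Theorems 5.1 and 5.3 gives
$$
\sum_{\nu\in\N^8}\frac{q^{(\nu,\nu)-(\nu,\mu)}}{(q)_\nu}=
\cases
\chi_0(q),&\mu=0,\\
\chi_0(q)+\chi_{1/16}(q),&\mu=\omega_1,\\
\chi_0(q)+\chi_{1/16}(q)+\chi_{1/2}(q),&\mu=\omega_2.
\endcases\tag 6.1
$$
The first line is (1). We claim no novelty for (6.1) as identities of
$q$-series, for which see \cite{KKMM}, \cite{WP} and \cite{CF}. The preceding
sections give an independent proof, in which each term counts specified
vectors.

The character $\chi_0(q)$ is the product of the factors $(1-q^n)^{-1}$ over
all positive $n\equiv\pm2,\pm3,\pm4,\pm5\pmod{16}$; see \cite{AEH\rm,
Section 1}. So Theorem 5.1 has the following combinatorial form.

\proclaim{Corollary 6.1} For every $n$, the number of partitions of $n$ into
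parts congruent to $\pm2,\pm3,\pm4,\pm5$ modulo $16$ equals the number of
partitions of $n$ into parts of eight colors whose parts
$n_{i,1}<\dots<n_{i,\nu_i}$ of color $i$ satisfy {\rm(3)}.
\endproclaim

For $n=8$ the partitions of the first kind are $5+3$, $4+4$, $4+2+2$, $3+3+2$
and $2+2+2+2$. Those of the second kind correspond to the five vectors listed
in the Introduction.

\Refs
\widestnumber\key{FJMMT}

\ref\key AEH \by G. E. Andrews, J. van Ekeren and R. Heluani
\paper The singular support of the Ising model
\paperinfo arXiv:2005.10769\endref

\ref\key ACL \by T. Arakawa, T. Creutzig and A. R. Linshaw
\paper $W$-algebras as coset vertex algebras
\jour Invent. Math. \vol 218 \yr 2019 \pages 145--195\endref

\ref\key CF \by I. Cherednik and B. Feigin
\paper Rogers-Ramanujan type identities and Nil-DAHA
\jour Adv. Math. \vol 248 \yr 2013 \pages 1050--1088\endref

\ref\key DL \by C. Dong and J. Lepowsky
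\book Generalized Vertex Algebras and Relative Vertex Operators
\publ Birkh\"auser \yr 1993\endref

\ref\key DLMN \by C. Dong, H. Li, G. Mason and S. P. Norton
\paper Associative subalgebras of the Griess algebra and related topics
\inbook The Monster and Lie Algebras \publ de Gruyter \yr 1998\endref

\ref\key FJMMT \by B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama
\paper A monomial basis for the Virasoro minimal series $M(p,p')$: the case
$1<p'/p<2$
\jour Comm. Math. Phys. \vol 257 \yr 2005 \pages 395--423\endref

\ref\key FS \by B. Feigin and A. Stoyanovsky
\paper Functional models for representations of current algebras and
semi-infinite Schubert cells
\jour Funct. Anal. Appl. \vol 28 \yr 1994 \pages 55--72\endref

\ref\key FLM \by I. Frenkel, J. Lepowsky and A. Meurman
\book Vertex Operator Algebras and the Monster
\publ Academic Press \yr 1988\endref

\ref\key FQS \by D. Friedan, Z. Qiu and S. Shenker
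\paper Details of the non-unitarity proof for highest weight representations
of the Virasoro algebra
\jour Comm. Math. Phys. \vol 107 \yr 1986 \pages 535--542\endref

\ref\key G \by G. Georgiev
\paper Combinatorial constructions of modules for infinite-dimensional Lie
algebras, I. Principal subspace
\jour J. Pure Appl. Algebra \vol 112 \yr 1996 \pages 247--286\endref

\ref\key GKO \by P. Goddard, A. Kent and D. Olive
\paper Unitary representations of the Virasoro and super-Virasoro algebras
\jour Comm. Math. Phys. \vol 103 \yr 1986 \pages 105--119\endref

\ref\key KL \by S. Kato and S. Loktev
\paper A Weyl module stratification of integrable representations
\jour Comm. Math. Phys. \vol 368 \yr 2019 \pages 113--141\endref

\ref\key K \by K. Kawasetsu
\paper The free generalized vertex algebras and generalized principal
subspaces \paperinfo arXiv:1502.05276\endref

\ref\key KKMM \by R. Kedem, T. R. Klassen, B. M. McCoy and E. Melzer
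\paper Fermionic quasi-particle representations for characters of
$(G^{(1)})_1\times(G^{(1)})_1/(G^{(1)})_2$
\jour Phys. Lett. B \vol 304 \yr 1993 \pages 263--270\endref

\ref\key M \by I. G. Macdonald
\book Symmetric Functions and Hall Polynomials \bookinfo 2nd edition
\publ Oxford University Press \yr 1995\endref

\ref\key MP \by A. Meurman and M. Primc
\paper Annihilating fields of standard modules of
$\frak{sl}(2,\C)\sptilde$ and combinatorial identities
\jour Mem. Amer. Math. Soc. \vol 137 \yr 1999\endref

\ref\key MPe \by A. Milas and M. Penn
\paper Lattice vertex algebras and combinatorial bases: general case and
$W$-algebras
\jour New York J. Math. \vol 18 \yr 2012 \pages 621--650\endref

\ref\key R \by M. Roitman
\paper Combinatorics of free vertex algebras
\jour J. Algebra \vol 255 \yr 2002 \pages 297--323\endref

\ref\key WP \by S. O. Warnaar and P. A. Pearce
\paper Exceptional structure of the dilute $A_3$ model: $E_8$ and $E_7$
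Rogers--Ramanujan identities \paperinfo arXiv:hep-th/9408136\endref

\ref\key Z \by A. B. Zamolodchikov
\paper Integrals of motion and $S$-matrix of the (scaled) $T=T_c$ Ising model
with magnetic field
\jour Internat. J. Modern Phys. A \vol 4 \yr 1989 \pages 4235--4248\endref

\endRefs

\enddocument
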